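\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,hyperref}

\newcommand{\A}{\mathbb{A}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\hotimes}{\mathbin{\hat\otimes}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Countability at infinity of non-archimedean Stein spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

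\begin{abstract}
Maculan and Poineau proved that three notions of Stein space agree for Berkovich spaces that are separated and countable at infinity. We remove both hypotheses: over any complete non-archimedean field, a connected analytic space satisfying one of the three conditions is automatically separated and countable at infinity.

For spaces without boundary we prove more. An irreducible Hausdorff space without boundary is always exhausted by the holomorphically convex hulls of countably many compact sets, although it need not be paracompact. This gives a non-archimedean substitute for Grauert's countability theorem. We deduce that, over a non-trivially valued field, a connected Hausdorff space without boundary is Stein in the sense of Kiehl as soon as its coherent sheaves are acyclic. No countability assumption and no extension of scalars is needed.
\end{abstract}

\maketitle

\section{Introduction}

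\subsection{Background}
Let $k$ be a complete non-archimedean field, possibly trivially valued. Following work of Kiehl \cite{Kiehl} and Liu \cite{Liu}, Maculan and Poineau \cite{MP} compared the possible definitions of a Stein space over $k$. We use their terminology.

\begin{definition}
Let $X$ be a $k$-analytic space. The \emph{hull} of a compact subset $C$ is
\[ \hat C=\{x\in X : |f(x)|\le \|f\|_C \text{ for all } f\in\Oc(X)\}. \]
The space $X$ is:
\begin{itemize}
\item \emph{holomorphically convex} if the hull of every compact subset is compact;
\item \emph{holomorphically separable} if the functions $|f|$, $f\in\Oc(X)$, separate its points;
\item \emph{cohomologically Stein} if every coherent sheaf on $X$ is acyclic;
\item a \emph{Liu space} if it is compact, separated, holomorphically separable, and $\Oc_X$ is \emph{universally acyclic}, that is, acyclic after every extension of scalars;
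\item \emph{W-exhausted} by Liu (resp.\ affinoid) domains if it is G-covered by an increasing sequence of such domains $D_i$ for which the maps $\Oc(D_{i+1})\to\Oc(D_i)$ have dense image.
\end{itemize}
\end{definition}

\begin{theorem}[{\cite[Theorems 5.2 and 6.4]{MP}}]\label{thm:MP}
Let $X$ be a $k$-analytic space which is \emph{separated and countable at infinity}. The following are equivalent:
\begin{enumerate}
\item $X_L$ is cohomologically Stein for every analytic extension $L$ of $k$;
\item $X$ is holomorphically convex and holomorphically separable, and $\Oc_X$ is universally acyclic;
\item $X$ is W-exhausted by Liu domains.
\end{enumerate}
If $X$ has no boundary, the condition on $\Oc_X$ may be omitted from \textup{(2)}, and the domains in \textup{(3)} may be taken affinoid.
\end{theorem}

Countability is used throughout the proof, to put Fr\'echet structures on \v Cech complexes and to build exhaustions. In later work, such as Biesbrouck's algebraic characterization \cite{Biesbrouck}, the two hypotheses are part of the definition of a Stein space.

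In complex geometry, countability comes for free: by a theorem of Grauert \cite{Grauert}, a connected holomorphically separable complex space is countable at infinity. On the non-archimedean side, Liu and van der Put \cite{LvdP} proved that separated curves are paracompact, but Grauert's theorem fails in dimension two. When the residue field is uncountable, removing one point from the affine plane already gives a counterexample (Example~\ref{ex:plane}). The classical Poincar\'e--Volterra argument does not apply, because affinoid spaces over such a field are not second countable.

\subsection{Statement of the results}
Both hypotheses can nevertheless be removed.

\begin{theorem}[cf.\ Section~\ref{sec:boundary}]\label{thm:A}
Conditions \textup{(1), (2), (3)} of Theorem~\ref{thm:MP} are equivalent for every connected $k$-analytic space $X$. Each of them implies that $X$ is separated and countable at infinity.
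\end{theorem}

In the absence of boundary, the following statement takes the place of Grauert's theorem. It makes no assumption on the functions or on the cohomology of $X$.

\begin{theorem}[cf.\ Section~\ref{sec:volume}]\label{thm:hulls}
Let $X$ be an irreducible Hausdorff $k$-analytic space without boundary. There are compact subsets $H_0\subset H_1\subset\cdots$ of $X$ such that every compact subset of $X$ is contained in some $\hat H_j$.

In particular, if $X$ is reduced, then $\Oc(X)$ is a Fr\'echet algebra for the topology of uniform convergence on compact subsets.
\end{theorem}

\begin{corollary}\label{cor:convex}
A connected Hausdorff holomorphically convex $k$-analytic space without boundary is countable at infinity. Hence the Remmert reduction theorem \cite[Theorem 6.1]{MP} applies to every such space.
\end{corollary}

\begin{proof}
The irreducible components are holomorphically convex, hence countable at infinity by Theorem~\ref{thm:hulls}. Apply Lemma~\ref{lem:components}.
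\end{proof}

\begin{theorem}[cf.\ Section~\ref{sec:noboundary}]\label{thm:B}
Let $X$ be a connected $k$-analytic space without boundary. The following are equivalent:
\begin{enumerate}
\item $X_L$ is cohomologically Stein for every analytic extension $L$ of $k$;
\item $X$ is holomorphically convex and holomorphically separable;
\item $X$ is W-exhausted by affinoid domains.
\end{enumerate}
If $k$ is non-trivially valued, they are also equivalent to:
\begin{enumerate}
\setcounter{enumi}{3}
\item $X$ is Hausdorff and cohomologically Stein.
\end{enumerate}
\end{theorem}

\begin{remark}\
\begin{enumerate}
\item Theorem~\ref{thm:hulls} and Corollary~\ref{cor:convex} fail for spaces with boundary, even holomorphically separable ones (Example~\ref{ex:boundary}). Thus, in Theorem~\ref{thm:A}, the acyclicity of $\Oc_X$ is needed even for countability.
\item For spaces countable at infinity, the sufficiency of (4) is the question raised in \cite[Remark 1.13]{MP}. Over a trivially valued field the answer is negative (Example~\ref{ex:trivial}).
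\item Two questions are not settled here: whether ``Hausdorff'' can be omitted from (4), and whether a connected space with boundary which is cohomologically Stein over $k$ alone must be countable at infinity.
\end{enumerate}
\end{remark}

Theorem~\ref{thm:A} is proved by induction on the dimension. If countability failed, solving Cousin problems would produce $\kappa^{\aleph_1}$ functions on a space that carries at most $\kappa^{\aleph_0}$, where $\kappa$ is the cardinal of the ground field. A suitable extension of scalars makes this a contradiction.

For Theorem~\ref{thm:hulls}, we attach a volume to each compact set by means of jets of global functions at a fixed point. We show that enlarging the set around a point $x$ outside its hull increases the volume by a definite amount, however close $x$ is to the hull. The volume is modelled on the transfinite diameter and on the volumes of balls of sections studied in \cite{BB,BE}. The estimate rests on a Harnack inequality in the spirit of Izumi's theorem \cite{Izumi}; see \cite{BJ} for a version on projective varieties.

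\subsubsection*{Structure of the paper}
Section~\ref{sec:prelim} treats separability and convexity without countability. Section~\ref{sec:harnack} proves the Harnack inequality, and Section~\ref{sec:volume} proves Theorem~\ref{thm:hulls}. Theorem~\ref{thm:A} is proved in Section~\ref{sec:boundary}, which depends only on Section~\ref{sec:prelim}. Theorem~\ref{thm:B} is proved in Section~\ref{sec:noboundary}. The examples are in Appendix~\ref{sec:examples}.

\subsubsection*{Conventions}
Analytic spaces are those of \cite[\S1.2]{Ber93} and are not assumed Hausdorff. Sheaves are taken for the G-topology. We also say \emph{$\sigma$-compact} for countable at infinity. The closed polydisc of radius $s$ is $\D^n(s)$ and its Shilov point is $\eta_s$. The Shilov boundary of an affinoid space $V$ is $\Gamma(V)$. Smooth spaces have no boundary. Numbers in references to \cite{MP} are those of the arXiv version of November 2017.

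A complete field $K$ is \emph{large} if it is algebraically closed and $|K^\times|=\R_{>0}$. Over a large field, all spaces are strict and their rational points are dense. Every complete field has a large spherically complete extension.

Besides Theorem~\ref{thm:MP}, we use the following known facts.
\begin{itemize}
\item[(F1)] Irreducible components form a locally finite family. If $Y$ is irreducible, then $Y_L$ has finitely many irreducible components, all of dimension $\dim Y$, and only one if $k$ is algebraically closed \cite{Duc09}.
\item[(F2)] A point in the closure of a subset of $\A^n$ is the limit of a sequence in that subset \cite{Poineau}.
\item[(F3)] Liu spaces remain Liu after extension of scalars, and spaces W-exhausted by Liu domains are cohomologically Stein \cite[Corollaries 3.15, 3.16 and Proposition 5.1]{MP}. In particular, a closed subspace of a Liu space is a Liu space.
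\item[(F4)] If $k$ is non-trivially valued and $X$ is separated and $\sigma$-compact, then $\Oc(X_L)=\Oc(X)\hotimes_k L$, and acyclic coherent sheaves on $X$ are universally acyclic \cite[Theorem A.5]{MP}.
\end{itemize}

\section{Preliminaries on separability and convexity}\label{sec:prelim}

\begin{lemma}\label{lem:components}
A connected Hausdorff analytic space whose irreducible components are $\sigma$-compact is $\sigma$-compact.
\end{lemma}

\begin{proof}
By local finiteness, each component meets only countably many others. By connectedness, any two components are joined by a finite chain of components.
\end{proof}

\subsection{Separability}
We call $X$ \emph{geometrically separable} if, for every analytic extension $L$, the functions in $\Oc(X)$ separate the points of $X(L)$. This property passes to closed subspaces, to fibres and to extensions of scalars.

\begin{lemma}\label{lem:sep}
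Let $X$ be a $k$-analytic space.
\begin{enumerate}
\item If $X$ is holomorphically separable, then it is separated.
\item If $X$ is geometrically separable, then it is holomorphically separable.
\item If $k$ is non-trivially valued and $X$ is strict, Hausdorff and cohomologically Stein, then $X$ is geometrically separable.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Z\subset X\times X$ be the closed subspace defined by the functions $f\otimes1-1\otimes f$, $f\in\Oc(X)$. The diagonal factors through $Z$.

(1) Let $V_1,V_2$ be affinoid domains and $V=V_1\cap V_2$. The two projections of a point of $Z$ coincide, so $Z\cap(V_1\times V_2)=Z\cap(V\times V)$. The space $V$ is separated, being an analytic domain of $V_1$. Hence $V\to Z\cap (V\times V)$ is a closed immersion, and so is $V\to V_1\times V_2$.

(2) Suppose that $x$ and $x'$ induce the same seminorm on $\Oc(X)$. Its completed residue field embeds in $\Hc(x)$ and in $\Hc(x')$. Embed these two fields, compatibly, in a common extension $L$. The resulting $L$-points are not separated by $\Oc(X)$, so $x=x'$.

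(3) For every finite set $S$ of rigid points, $\Oc(X)\to\prod_{x\in S}k(x)$ is onto. Hence the rigid points of $Z$ lie on the diagonal. They are dense in $Z$, and the diagonal is a closed subset since $X$ is Hausdorff. Thus $Z$ is the diagonal as a set, and every $L$-point of $Z$ is diagonal.
\end{proof}

\subsection{Laurent domains}
The next lemma is a variant of \cite[Proposition 3.9]{MP} that does not require countability.

\begin{lemma}\label{lem:laurent}
Let $X$ be separated, with $\Oc_X$ universally acyclic. Let
\[ X'=\{|f_i|\le r_i,\ |g_j|\ge s_j\} \]
be defined by finitely many global functions and positive numbers. Put $h=(f_i,g_j^{-1})$ and $\rho=(r_i,s_j^{-1})$. Then $\Oc_{X'}$ is universally acyclic. Moreover, every function on $X'$ has the form $\sum_\nu a_\nu h^\nu$, where $a_\nu\in\Oc(X)$ and $\|a_\nu\|\rho^\nu\to0$ on every affinoid domain of $X$.
\end{lemma}

\begin{proof}
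The inclusion $k\{r^{-1}T\}\to\Hc(\eta_r)$ has a bounded linear retraction. Indeed, write a rational function as $a/Q$, where $a\in k\{r^{-1}T\}$ and $Q$ is a monic polynomial with all its roots in $\D^1(r)$. Send it to the quotient of the Weierstrass division of $a$ by $Q$. This is a well-defined linear contraction, so it extends to the completion.

Fix an affinoid G-cover of $X$. The associated \v Cech complex of $X\times\D^1(r)$ is therefore a direct summand of that of $X_{\Hc(\eta_r)}$. The same holds over every extension of $k$. By iteration, the structure sheaf of $X\times\D$ is universally acyclic, where $\D$ is the polydisc of polyradius $\rho$.

Now $X'$ is the closed subspace of $X\times\D$ cut out by the regular sequence $(T_i-f_i,\ T'_jg_j-1)$. Taking quotients one at a time shows that $\Oc_{X'}$ is universally acyclic and that $\Oc(X\times\D)\to\Oc(X')$ is onto.
\end{proof}

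\subsection{Convexity}
Recall that a space is \emph{countably compact} if every sequence in it has a cluster point.

\begin{lemma}\label{lem:cc}
Let $X$ be a geometrically separable space over a large field. Every closed countably compact subset $E$ of $X$ is compact.
\end{lemma}

\begin{proof}
The set $E$ meets only finitely many irreducible components. We may thus assume $X$ irreducible and argue by induction on its dimension $n$, the case $n=0$ being clear. Choose $g\in\Oc(X)$ separating two rational points. The fibres of $g\colon X\to\A^1$ have dimension $<n$.

The image of a closed subset of $E$ is countably compact. It is therefore bounded, and closed by (F2). So $g|_E$ is a closed map with compact image. Its fibres are compact by induction: one may extend scalars to a large field, since the projection is topologically proper and surjective. Hence $E$ is compact.
\end{proof}

\begin{proposition}\label{prop:1to2}
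Let $K$ be large and spherically complete. Let $X$ be a $K$-analytic space such that $X_L$ is cohomologically Stein for every $L$. Then $X$ is geometrically separable and holomorphically convex.
\end{proposition}

\begin{proof}
Let $\lambda\colon L\to K$ be a linear form of norm $\le1$. The maps $\mathrm{id}\otimes\lambda$ on affinoid domains glue to a map $\lambda_*\colon\Oc(X_L)\to\Oc(X)$. For a Banach $K$-space $B$ and $b\in B\hotimes_K L$, we have
\begin{equation}\label{eq:HB}
\|b\|=\sup_\lambda\|(\mathrm{id}\otimes\lambda)(b)\|.
\end{equation}
This holds because finite-dimensional subspaces of $L$ have orthogonal bases, and linear forms on them extend with the same norm by Ingleton's Hahn--Banach theorem.

Let $z\ne z'$ be points of $X(L)$, with evaluation maps $e,e'$. By hypothesis there is $f\in\Oc(X_L)$ with $f(z)\ne f(z')$. The element
\[ b=(e\otimes\mathrm{id})f-(e'\otimes\mathrm{id})f\in L\hotimes_KL \]
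is non-zero, since multiplication sends it to $f(z)-f(z')$. By \eqref{eq:HB}, some $\lambda_*f$ separates $z$ and $z'$. So $X$ is geometrically separable, and in particular Hausdorff.

Let $C\subset X$ be compact and suppose that $\hat C$ is not. By Lemma~\ref{lem:cc}, $\hat C$ contains an infinite closed discrete set $\{x_j\}$. As in the proof of \cite[Theorem 5.2]{MP}, lift the $x_j$ to rational points $z_j$ of some $X_L$, and choose $f\in\Oc(X_L)$ with $|f(z_j)|\to\infty$. By \eqref{eq:HB},
\[ |f(z_j)|\le\|f\|_{\Hc(x_j)\hotimes L}=\sup_\lambda|\lambda_*f(x_j)|\le\sup_\lambda\|\lambda_*f\|_C . \]
The last quantity is finite, since finitely many affinoid domains cover $C$. This is a contradiction.
\end{proof}

\section{A Harnack inequality}\label{sec:harnack}

In this section $K$ is large and $X$ is a connected smooth Hausdorff $K$-analytic space of dimension $n\ge1$.

\subsection{Charts}

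\begin{definition}
A \emph{chart} of $X$ is a triple $(\Omega,G,W)$, where $\Omega$ is a connected affinoid domain, $G\colon\Omega\to\D^n(1)$ is a finite morphism which is \'etale at some point, and $W$ is a connected component of $\{\max_i|G_i|<1\}$. For $0<s<1$ we put $W(s)=W\cap G^{-1}(\D^n(s))$. The points of the sets $W\cap G^{-1}(\eta_s)$ are the \emph{Shilov points} of the chart.
\end{definition}

The morphism $G$ is flat and surjective. The set $W$ lies in the interior of $\Omega$ relative to $K$, so it is open in $X$. The domain $W(s)$ is affinoid, with Shilov boundary $W\cap G^{-1}(\eta_s)$. Each of its connected components meets the finite set $G^{-1}(0)$. Since $W$ is path-connected, $W(s)$ is connected for $s$ close to $1$.

Every $x\in X$ belongs to $W$ for some chart. Indeed, take a connected affinoid neighbourhood $\Omega$ of $x$ and a Noether normalization $G$. Since $x$ is an interior point, we have $|G_i(x)|<1$ after a translation. A small general perturbation of $G$ is \'etale at a given rational point. It has the same reduction as $G$, so it is still finite \cite[6.3.5]{BGR}.

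\begin{lemma}\label{lem:branches}
Given a chart, there are $s_*<1$ and finitely many maps $\xi_i\colon(s_*,1)\to W$ such that:
\begin{enumerate}
\item $\Gamma(W(s))=\{\xi_i(s)\}_i$;
\item for non-zero $f\in\Oc(\Omega)$, $\log|f(\xi_i(s))|$ is a convex piecewise affine function of $\log s$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $L$ be a large extension and $\tau\in L^n$ a point above $\eta_1\in\D^n(1)$. The map $\D^1_L(1)\to\D^n(1)$, $z\mapsto z\tau$, sends $\eta_s$ to $\eta_s$. Let $C$ be the normalization of the pull-back of $\Omega$ by this map. It is a curve finite over $\D^1_L(1)$, and its points above $\eta_s$ map onto $G^{-1}(\eta_s)$.

For $s_*$ close to $1$, the preimage in $C$ of $\{s_*<|z|<1\}$ is a finite disjoint union of open annuli \cite[\S2]{BL}. Each has a coordinate $w$ with $|z|=|w|^e$ for some $e\ge1$. Take for the $\xi_i$ the images of the skeleta of those annuli that map to $W$. Property (2) follows by expanding $f$ as a Laurent series in $w$.
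\end{proof}

\subsection{The inequality}

\begin{lemma}\label{lem:localharnack}
Let $(\Omega,G,W)$ be a chart and $\xi$ one of its Shilov points. Let $S$ be either a non-empty open subset of $W$ or a single Shilov point of the chart. There is $\theta>0$ such that $|f(\xi)|\le\|f\|_S^\theta$ for all $f\in\Oc(\Omega)$ with $\|f\|_\Omega\le1$.
\end{lemma}

\begin{proof}
The locus $W'\subset W$ where $G$ is \'etale is the complement of a nowhere dense analytic subset of a connected smooth space. It is therefore dense and path-connected, and it contains the Shilov points. Choose a path $\gamma$ in $W'$ from $\xi$ to a point $y\in S$. Choose $r<1$ with $G(\gamma)\subset\D^n(r)$.

We first thicken $\gamma$, in the manner of \cite[\S6.1]{Ber90}. The morphism
\[ W'\times W'\to W'\times\A^n,\qquad (v,w)\mapsto(v,G(w)-G(v)), \]
is \'etale and identifies the diagonal with the zero section. So it is a local isomorphism along the diagonal \cite[Theorem 3.4.1]{Ber93}. By compactness, there are a neighbourhood $V$ of $\gamma$, a number $\rho_0>0$, and a morphism $\psi\colon V\times\D^n(\rho_0)\to W'$ such that
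\[ \psi(v,0)=v,\qquad G(\psi(v,t))=G(v)+t. \]
For $x\in\gamma$ and $0\le\rho\le\rho_0$, let $x_\rho$ be the image under $\psi$ of the Gauss point of radius $\rho$ in the fibre over $x$. It depends continuously on $(x,\rho)$. If $G(x)=\eta_s$, then $G(x_\rho)=\eta_s$ for $\rho\le s$. Since $G^{-1}(\eta_s)$ is finite, it follows that $x_\rho=x$ for such $\rho$. We may thus fix $\rho\in(0,r)$ with $\xi_\rho=\xi$ and $y_\rho\in S$.

Put $B=\log\rho/\log r$. Let $h\in K\{T_1,\dots,T_n\}$ have norm $\le1$, and let $x\in\gamma$. The norm of $h$ on a polydisc centred at $G(x)$ is an increasing, logarithmically convex function of the radius. Comparing the radii $\rho$, $r$ and $1$ gives
\begin{equation}\label{eq:three}
|h(\eta_r)|^B\le|h(G(x_\rho))|\le|h(\eta_r)| .
\end{equation}

Let $f\ne0$ with $\|f\|_\Omega\le 1$. Let $T^e+h_1T^{e-1}+\dots+h_e$ be its minimal polynomial with respect to $G$. Then $e\le d:=\deg G$, $h_e\neq0$, and all $h_j$ have norm $\le1$. For $u=\eta_r$ or $u=G(x_\rho)$, let $0\le w_1(u)\le\dots\le w_e(u)$ be the values of $-\log|\cdot|$ on the roots of this polynomial at $u$.

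The sums $\sigma_j(u)=w_1(u)+\dots+w_j(u)$ are the ordinates of the Newton polygon. So \eqref{eq:three} gives $\sigma_j(\eta_r)\le\sigma_j(u)\le B\sigma_j(\eta_r)$. Also $\sigma_j/d\le w_j\le\sigma_j$. Since $f(x_\rho)$ is one of the roots at $G(x_\rho)$, we obtain
\[ -\log|f(x_\rho)|\in\bigcup_{j=1}^e\,[\sigma_j(\eta_r)/d,\ B\sigma_j(\eta_r)]\qquad(x\in\gamma). \]
As $x$ runs through $\gamma$, the left-hand side describes an interval. That interval is therefore either $\{0\}$, or has positive endpoints with ratio at most $(dB)^d$. The statement follows with $\theta=(dB)^{-d}$.
\end{proof}

\begin{proposition}\label{prop:harnack}
Let $E\subset X$ be compact. Let $S$ be a non-empty open subset of $X$, or a Shilov point of a chart of $X$. There is $\theta>0$ such that
\[ \|f\|_E\le\|f\|_S^\theta\qquad\text{for all } f\in\Oc(X)\text{ with }\|f\|_X\le1 . \]
\end{proposition}

\begin{proof}
For arbitrary subsets $E$ and $S$, write $E\prec S$ if such a $\theta$ exists. This relation is transitive. Let $U$ be the open set of points having a neighbourhood $V$ with $V\prec S$.

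Consider a chart such that $W$ meets $U$, or of which $S$ is a Shilov point. Lemma~\ref{lem:localharnack} gives $W(s)\prec S$ for all $s$, so $W\subset U$. It follows that $U$ is closed, and non-empty in both cases. Hence $U=X$, and we conclude by compactness.
\end{proof}

\begin{corollary}[Schwarz lemma]\label{cor:schwarz}
Let $p\in X(K)$ and let $E\subset X$ be compact. There is $\theta>0$ such that $\|f\|_E\le e^{-\theta m}\|f\|_X$ whenever $f\in\Oc(X)$ vanishes to order $\ge m$ at $p$.
\end{corollary}

\begin{proof}
On a small open polydisc $S$ around $p$, we have $\|f\|_S\le e^{-m}\|f\|_X$. Apply Proposition~\ref{prop:harnack}.
\end{proof}

\section{Volumes of holomorphically convex hulls}\label{sec:volume}

\subsection{Reductions}
This section proves Theorem~\ref{thm:hulls}. Its last assertion follows from the first, since reduced affinoid algebras are complete for the supremum norm.

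A morphism sends the hull of a compact set into the hull of its image. By (F1), we may therefore assume that $X$ is reduced and that the ground field $K$ is large and spherically complete. The smooth locus of $X$ is then connected. It contains the Shilov boundary of every affinoid domain, so every compact subset of $X$ lies in the hull of finitely many smooth points. It thus suffices to prove:
\begin{equation}\label{eq:goal}
\text{\emph{a connected smooth space $X$ is a countable union of hulls of compact sets.}}
\end{equation}
From now on $X$ is connected, smooth and Hausdorff, of dimension $n$. We may assume $\Oc(X)\ne K$, since otherwise $X$ is the hull of a point.

\subsection{Coordinates}
Global functions need not give local coordinates on $X$. The following lemma provides a substitute. We write $K\{T\}=K\{T_1,\dots,T_r\}$, with its Gauss norm.

\begin{lemma}\label{lem:coordinates}
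There are integers $r,q\ge1$, functions $F=(F_1,\dots,F_r)$ on $X$, a point $p\in X(K)$ with $F(p)=0$, and a compact set $H_*\ni p$ with the following property. Let $A$ be the $K$-algebra generated by the $F_i$ and the $q$-th powers of all global functions. There is a $K$-algebra homomorphism $\varphi\colon A\to K\{T\}$ with $\varphi(F_i)=T_i$ such that, for all $f\in A$,
\[ \|\varphi(f)\|\le\|f\|_{H_*}\qquad\text{and}\qquad f=\varphi(f)\circ F\ \text{ near } p. \]
\end{lemma}

\begin{proof}
The local dimension of the fibres of a morphism is upper semicontinuous for the Zariski topology \cite{Duc07}. Take $r$ maximal such that, for some $F\colon X\to\A^r$, the minimum of this dimension is $n-r$. Then $r\ge1$. Adding one function lowers the fibre dimension by at most one. By maximality, for every $f\in\Oc(X)$, the fibres of $(F,f)$ therefore have dimension $\ge n-r$ at every point.

Choose a rational point where the fibre of $F$ has dimension $n-r$. In local coordinates, a general $r$-dimensional linear subspace meets the fibre only at that point, near it. We obtain a connected smooth $r$-dimensional affinoid space $N\subset X$ which $F$ maps finitely onto a polydisc $D$.

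Let $N_s$ be the normalization of $D$ in the maximal separable subextension of the extension of function fields. Then $\Oc(N)^q\subset\Oc(N_s)\subset\Oc(N)$ for some $q$, and $N_s\to D$ is generically \'etale. Choose $p\in N(K)$ above a point where it is \'etale. After translating and rescaling $F$, we have $F(p)=0$, and a neighbourhood of the image of $p$ in $N_s$ maps isomorphically onto $\D^r(1)$. Let $H_*\subset N$ be its preimage. For $f\in A$, there is a unique $\varphi(f)\in K\{T\}$ with $f=\varphi(f)\circ F$ on $H_*$, and $\|\varphi(f)\|=\|f\|_{H_*}$.

Let $\Delta$ be a small polydisc around $p$ in $X$. The zero locus of $f-\varphi(f)\circ F$ in $\Delta$ contains $N\cap\Delta$ and is a union of fibres of $(F,f)|_\Delta$. Take an Abhyankar point of $N\cap\Delta$ of rank $r$. Its image under $(F,f)$ has rank $r$, and the fibre through it has dimension $\ge n-r$. The zero locus therefore contains a point of rank $n$, so it is all of $\Delta$.
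\end{proof}

Since $A$ contains all $q$-th powers, hulls may be computed using only functions in~$A$.

\subsection{The volume}
For $m\ge1$, let $J_m=K[T]/(T_1,\dots,T_r)^m$ and let $j_m\colon A\to J_m$ be the surjection induced by $\varphi$. For a compact set $H\supset H_*$, put
\[ \|w\|_{H,m}=\inf\{\|f\|_H : f\in A,\ j_m(f)=w\}\qquad(w\in J_m). \]
For $R\ge1$, let $\mathcal C_R$ be the family of compact sets $H\supset H_*$ on which $|F_i|\le R$ for all $i$. It is stable under finite unions. Let $\|\cdot\|$ be the norm on $J_m$ for which the monomials are orthonormal. By Lemma~\ref{lem:coordinates},
\[ \|\cdot\|\le\|\cdot\|_{H,m}\le R^m\|\cdot\|\qquad(H\in\mathcal C_R). \]
Let $\lambda_m(H)$ be the logarithm of the norm of the exterior product of the monomials, for the norm induced by $\|\cdot\|_{H,m}$ on $\det J_m$. Define
\[ v(H)=\limsup_{m\to\infty}\frac{\lambda_m(H)}{m^{r+1}} . \]
The function $v$ is non-decreasing, and $0\le v\le\log R$ on $\mathcal C_R$.

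Determinant norms are monotone, and multiplicative with respect to a subspace and its quotient (see \cite[\S2]{BE}). Hence, if $H\subset H'$ and $\|\cdot\|_{H',m}\ge e^\mu\|\cdot\|_{H,m}$ on a subspace of dimension $d$, then
\begin{equation}\label{eq:det}
\lambda_m(H')\ge\lambda_m(H)+d\mu .
\end{equation}

\begin{proposition}\label{prop:gap}
For every $x\in X$ there is a compact set $E$ with the following property. For every $R\ge1$ there is $c>0$ such that
\[ v(H\cup E)\ge v(H)+c\qquad\text{for all } H\in\mathcal C_R\text{ with } x\notin\hat H . \]
\end{proposition}

\begin{proof}
\emph{Construction of $E$.} Cover a path from $p$ to $x$ by the open sets $W_\alpha$ of finitely many charts $(\Omega_\alpha,G_\alpha,W_\alpha)$, each meeting the path. For $s$ close to $1$, the set $\bigcup_\alpha W_\alpha(s)$ is connected and contains the path, and Lemma~\ref{lem:branches} applies to every chart. Choose a compact interval of such $s$, and parametrize it as $s(t)=s_0e^{\delta t}$, with $\delta>0$ and $-1\le t\le1$. Put
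\[ E_t=\bigcup_\alpha W_\alpha(s(t)),\qquad E=E_1 . \]

Let $\xi_i$ run through the maps of Lemma~\ref{lem:branches} for all the charts. For non-zero $f\in\Oc(X)$, let $a_i(f)$ and $d_i(f)$ be the value and the right derivative at $0$ of the function $t\mapsto\log|f(\xi_i(s(t)))|$. Put
\[ \nu_i(f)=(a_i(f),d_i(f)),\qquad M(f)=\max_ia_i(f)=\log\|f\|_{E_0} . \]
We order $\R^2$ lexicographically and set $\nu_i(0)=M(0)=-\infty$. Then $\nu_i$ is additive on products. Moreover $\nu_i(f\pm f')\le\max(\nu_i(f),\nu_i(f'))$, with equality if $\nu_i(f)\ne\nu_i(f')$.

\medskip
\emph{Three estimates independent of $H$.} By convexity,
\begin{equation}\label{eq:convex}
\log\|f\|_{E}\ge a_i(f)+d_i(f),\qquad \log\|f\|_{E_{-1}}\ge a_i(f)-d_i(f).
\end{equation}
Apply Corollary~\ref{cor:schwarz} to the compact subset $E_{-1}$ of the connected open set $\bigcup_{t<0}E_t$. Together with \eqref{eq:convex}, it gives $\theta>0$ such that, for all $i$,
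\begin{equation}\label{eq:order}
d_i(h)+M(h)-a_i(h)\ge\theta m\qquad\text{if } h\in A,\ h\ne0,\ j_m(h)=0 .
\end{equation}
Finally, there is $B>0$ such that, for every polynomial $P\in K[T]$ of Gauss norm $1$,
\begin{equation}\label{eq:poly}
|a_i(P(F))|\le B\deg P,\qquad|d_i(P(F))|\le B\deg P .
\end{equation}
To see this, take a relatively compact connected open set $U$ containing $H_*$ and the $\Omega_\alpha$. We have $\|P(F)\|_U\le R_1^{\deg P}$ for a constant $R_1\ge1$, and $\|P(F)\|_{H_*}\ge1$. Proposition~\ref{prop:harnack}, applied on $U$, then gives $\log|P(F)|=O(\deg P)$ at the finitely many points $\xi_i(s(t))$ with $t\in\{-1,0,1\}$. The bound on $d_i$ follows by convexity.

\medskip
\emph{Functions that are small on $H$.} Given $R$, fix $\varepsilon>0$ with
\[ \varepsilon\max(B,\log R)\le\theta/20 . \]
Let $H\in\mathcal C_R$ with $x\notin\hat H$. Choose $g\in A$ with $\|g\|_H\le1<|g(x)|$. Since $p\in H$, we may subtract $g(p)$ and assume $g(p)=0$. Choose $i$ with $a_i(g)=M(g)$. This number is positive because $x\in E_0$. By \eqref{eq:order}, $d_i(g)>0$.

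Let $m$ be large and put $\mu=\theta m/20$. Choose an integer $\ell$ with $4\mu\le\ell d_i(g)\le5\mu$. Let $P$ be a polynomial of Gauss norm $1$ and degree $\le\varepsilon m$, and put $f=g^\ell P(F)$. Then $\|f\|_H\le e^\mu$, and \eqref{eq:poly} gives
\begin{equation}\label{eq:f}
a_i(f)\ge-\mu,\qquad M(f)\le a_i(f)+2\mu,\qquad 3\mu\le d_i(f)\le6\mu .
\end{equation}

\begin{claim}
If $b\in A$ and $j_m(b)=j_m(f)$, then $\log\|b\|_E\ge2\mu$.
\end{claim}

\begin{proof}[Proof of the Claim]
If $\nu_i(b)=\nu_i(f)$, this follows from \eqref{eq:convex} and \eqref{eq:f}. Otherwise $h=f-b$ is non-zero and $\nu_i(h)=\max(\nu_i(f),\nu_i(b))$. In particular $a_i(h)\ge a_i(f)$. By \eqref{eq:order}, one of two cases occurs.

If $M(h)-a_i(h)\ge10\mu$, then $M(h)\ge a_i(f)+10\mu>M(f)$. Hence $M(b)=M(h)\ge9\mu$.

If $d_i(h)\ge10\mu$, then $\nu_i(h)\ne\nu_i(f)$, so $\nu_i(b)=\nu_i(h)$. Now \eqref{eq:convex} gives $\log\|b\|_E\ge9\mu$.
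\end{proof}

By the Claim, the linear map $P\mapsto j_m(g^\ell P(F))$ is injective on polynomials of degree $\le\varepsilon m$. Its image has dimension at least $(\varepsilon m)^r/r!$, and on this image $\|\cdot\|_{H\cup E,m}\ge e^\mu\|\cdot\|_{H,m}$. By \eqref{eq:det}, for all large $m$,
\[ \lambda_m(H\cup E)\ge\lambda_m(H)+c\,m^{r+1},\qquad c=\frac{\theta\varepsilon^r}{20\,r!} . \]
How large $m$ must be depends on $g$, but $c$ does not.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hulls}]
For each integer $R$ with $\mathcal C_R\ne\emptyset$, choose a sequence $H_{R,j}\in\mathcal C_R$ along which $v$ tends to its supremum on $\mathcal C_R$. This supremum is finite.

Let $x\in X$ and let $E$ be given by Proposition~\ref{prop:gap}. Choose $R$ with $E\cup H_*\in\mathcal C_R$. Then $v(H_{R,j}\cup E)-v(H_{R,j})\to0$, so $x\in\hat H_{R,j}$ for large $j$. This proves \eqref{eq:goal}.
\end{proof}

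\section{Countability when a boundary is allowed}\label{sec:boundary}

\subsection{Polyhedra}

\begin{definition}
A \emph{polyhedron} of a separated space $X$ is a compact open subset of a domain $\{|f_1|\le r_1,\dots,|f_m|\le r_m\}$, where $f_i\in\Oc(X)$ and $r_i>0$. We say that $X$ \emph{satisfies} (P) if it is separated, $\Oc_X$ is universally acyclic, and every compact subset lies in a polyhedron which is a Liu space.
\end{definition}

By (F3), property (P) is stable under extension of scalars.

\begin{lemma}\label{lem:P}
A space satisfying condition \textup{(2)} of Theorem~\ref{thm:MP} satisfies \textup{(P)}.
\end{lemma}

\begin{proof}
It is separated by Lemma~\ref{lem:sep}, and its polyhedra are Liu spaces by Lemma~\ref{lem:laurent}. The existence of polyhedra is Cartan's classical argument (cf.\ \cite[Lemma 5.3]{MP}). Given a compact set $C$, let $W$ be a relatively compact open neighbourhood of $\hat C$. By compactness of $\partial W$, some domain $\{|f_i|\le r_i\}$ contains $C$ and avoids $\partial W$. Its intersection with $W$ is a polyhedron.
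\end{proof}

Assume that $X$ satisfies (P). A \emph{Runge open set} is a union $U=\bigcup_jP_j$ of a sequence of Liu polyhedra, each contained in the interior of the next. Every $\sigma$-compact subset lies in a Runge open set. Such a set $U$ has two properties.
\begin{itemize}
\item[(R1)] $U$ is cohomologically Stein. Indeed, $\Oc(P_{j+1})$ has dense image in $\Oc(P_j)$ by Lemma~\ref{lem:laurent}, so (F3) applies.
\item[(R2)] Let $V$ be an affinoid domain of a closed subspace of $X$. If $\Gamma(V)\subset U$, then $V\subset U$. Indeed, $\Gamma(V)$ lies in some $P_j$. The inequalities defining $P_j$ then hold on $V$, and each connected component of $V$ meets $P_j$.
\end{itemize}

For an irreducible component $Y$ of $X$, let $\mathcal J_Y\subset\Oc_X$ be the coherent ideal of functions supported on $Y$. It equals $\Oc_X$ outside the other components. Applying (R1) to its subsheaves gives:
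\begin{itemize}
\item[(R3)] Let $S$ be a closed discrete set of rational points of $U$ lying on no component other than $Y$. Then the values on $S$ of a section of $\mathcal J_Y$ over $U$ can be prescribed arbitrarily. Such a section extends by zero to $U\cup(X\smallsetminus Y)$.
\end{itemize}

\subsection{Counting functions}

\begin{lemma}\label{lem:konig}
Every complete field has a large extension whose cardinal $\kappa$ satisfies $\kappa^{\aleph_0}<\kappa^{\aleph_1}$.
\end{lemma}

\begin{proof}
Let $\kappa$ be a strong limit cardinal of cofinality $\aleph_1$, greater than the cardinal of the field. Then $\kappa^{\aleph_0}=\kappa$, and $\kappa<\kappa^{\aleph_1}$ by K\"onig's theorem. Adjoin $\kappa$ variables with a Gauss norm whose radii take every positive value, and pass to the completed algebraic closure.
\end{proof}

Over a field of cardinal $\kappa$, a $\sigma$-compact space carries at most $\kappa^{\aleph_0}$ functions. So does a reduced irreducible space, since a function on it is determined by its restriction to one non-empty affinoid domain.

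\begin{theorem}\label{thm:P}
If $X$ satisfies \textup{(P)}, then every irreducible component $Y$ of $X$ is $\sigma$-compact.
\end{theorem}

\begin{proof}
We argue by induction on $n=\dim Y$, for all ground fields and all $X$ at once. The case $n=0$ is clear. By (F1), we may assume that the ground field $K$ is as in Lemma~\ref{lem:konig}. We give $Y$ its reduced structure.

\begin{claim}\label{claim:fibre}
For $g\in\Oc(X)$ and $r>0$, the set $Y\cap g^{-1}(\eta_r)$ is $\sigma$-compact.
\end{claim}

\begin{proof}[Proof of the Claim]
Let $L$ be an extension of $\Hc(\eta_r)$ as in Lemma~\ref{lem:konig}, and let $t\in L\smallsetminus K$ be the image of the coordinate. Put $X'=\{g=t\}\subset X_L$ and $Y'=X'\cap Y_L$. Then $Y'$ maps onto $Y\cap g^{-1}(\eta_r)$, so it suffices to show that $Y'$ is $\sigma$-compact.

For any $K$-affinoid algebra $B$ and $g\in B$, the element $g-t$ is not a zero divisor in $B\hotimes_KL$. Indeed, it is invertible in $(B/\mathfrak m^j)\otimes_KL$ for every maximal ideal $\mathfrak m$ and every $j$. An element $b$ that it kills thus maps to zero in all these rings. Expand $b$ in a Schauder basis of a closed subspace of $L$ of countable type. Its coefficients lie in every $\mathfrak m^j$, so they vanish.

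This has two consequences. First, the sequence
\[ 0\to\Oc_{X_L}\xrightarrow{\ g-t\ }\Oc_{X_L}\to\Oc_{X'}\to0 \]
is exact, and stays so after extension of scalars. Hence $\Oc(X_L)\to\Oc(X')$ is onto, and $X'$ satisfies (P) in view of (F3).

Second, the irreducible components $C_\alpha$, $\alpha\in I$, of $Y'$ have dimension $n-1$, while $Y'$ meets the other components of $X_L$ in dimension $\le n-2$. Thus each $C_\alpha$ is an irreducible component of $X'$. It is $\sigma$-compact by induction.

Choose $z_\alpha\in C_\alpha(L)$ on no other component of $X'$. Apply (R3) to a Runge open subset of $X'$ containing $C_\alpha$. We get $h_\alpha\in\Oc(X')$ supported on $C_\alpha$, with $h_\alpha(z_\alpha)=1$. All sums $\sum_\alpha c_\alpha h_\alpha$ with $c_\alpha\in L$ are locally finite. Evaluation at the $z_\alpha$ therefore gives a surjection $\Oc(X_L)\to L^I$.

This surjection factors through the functions on the reduced irreducible space $(Y_L)_{\mathrm{red}}$. So $|L|^{|I|}\le|L|^{\aleph_0}$, and $I$ is countable.
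\end{proof}

Put $\Sigma=\{\eta_r : r>0\}\subset\A^1$.

\begin{claim}\label{claim:ray}
For $g\in\Oc(X)$, the set $Y\cap g^{-1}(\Sigma)$ is contained in a $\sigma$-compact set.
\end{claim}

\begin{proof}[Proof of the Claim]
By Claim~\ref{claim:fibre}, there is a Runge open set $U=\bigcup_j P_j$ that meets $Y$ and contains $Y\cap g^{-1}(\eta_q)$ for every rational $q>0$.

We first show that, for every affinoid domain $V$ of $Y$,
\[ |g|(V\smallsetminus U)\subset|g|(\Gamma(V)). \]
Let $x\in V$ with $|g(x)|\notin|g|(\Gamma(V))$. Choose rationals $0\le q<q'$ such that $[q,q']$ contains $|g(x)|$ and avoids $|g|(\Gamma(V))$. Put $V'=V\cap\{q\le|g|\le q'\}$. A point of $\Gamma(V')$ lies in $\Gamma(V)$ or on the topological boundary of $V'$ in $V$ \cite[Proposition 2.5.20]{Ber90}. The first case is excluded. In the second, its image under $g$ is $\eta_{q'}$, or $\eta_q$ with $q>0$. Hence $\Gamma(V')\subset U$, and $x\in U$ by (R2).

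It follows that the sets
\[ Z_r=\{x\in Y\smallsetminus U : |g(x)|=r\}\qquad(r\ge0) \]
form a locally finite family of disjoint closed sets. Let $I=\{r : Z_r\ne\emptyset\}$. By Claim~\ref{claim:fibre}, it suffices to prove that $I$ is countable.

Let $r\in I$. The set $Z_r$ is open in $Y\smallsetminus U$. It is not open in $Y$, since $Y$ is connected and meets $U$. So it contains a point of the closure of $U\cap Y$. Let $V_r$ be a compact neighbourhood of this point in $Y$ that meets no other $Z_{r'}$.

For each $j$, the set $(V_r\cap U)\smallsetminus P_j$ has non-empty interior in $Y$. Choose in it a rational point lying on no other component of $X$. These points form an infinite closed discrete subset of $U$. By (R3), there is a function $s_r$ on $X_*=U\cup(X\smallsetminus Y)$ which is unbounded on $V_r\cap U$.

We may assume $I\ne\emptyset$. The open sets $X_r=X_*\cup Z_r$, $r\in I$, cover $X$, and two distinct ones meet in $X_*$. For $c\in K^I$, the differences $c_rs_r-c_{r'}s_{r'}$ form a cocycle. Since $\mathrm H^1(X,\Oc_X)=0$, there is $f_c\in\Oc(X_*)$ such that $f_c-c_rs_r$ extends to $X_r$ for every $r$. In particular $f_c-c_rs_r$ is bounded on $V_r\cap U$. Hence $f_c|_U$ determines $c$. We get $|K|^{|I|}\le|\Oc(U)|\le|K|^{\aleph_0}$, so $I$ is countable.
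\end{proof}

We now construct a Runge open set $U=\bigcup_jP_j$ meeting $Y$ such that
\begin{equation}\label{eq:closure}
Y\cap g^{-1}(\Sigma)\subset U\quad\text{for each of the functions $g$ used to define the $P_j$.}
\end{equation}
Whenever a function $g$ appears, use Claim~\ref{claim:ray} to fix a sequence of compact sets covering $Y\cap g^{-1}(\Sigma)$. Then require $P_{j+1}$ to contain the first $j$ terms of each sequence fixed so far.

Let $V$ be a connected affinoid domain of $Y$ meeting $U$. We show that $V\subset U$. Choose $j$ such that $P_j$ meets $V$ and contains $\Gamma(V)\cap U$. Suppose $V\not\subset P_j$. By connectedness, one of the inequalities $|g|\le r$ defining $P_j$ fails on $V$. Put $R=\|g\|_V>r$.

The connected set $g(V)\subset\D^1(R)$ meets both $\{|T|<R\}$ and $\{|T|=R\}$, so it contains $\eta_R$. In fact $g(\xi)=\eta_R$ for some $\xi\in\Gamma(V)$. Otherwise, for each $\xi\in\Gamma(V)$, there is $a_\xi\in K$ with $|a_\xi|\le R$ and $|g(\xi)-a_\xi|<R$. The absolute value of $\prod_\xi(g-a_\xi)$ would then be larger at a point above $\eta_R$ than anywhere on $\Gamma(V)$.

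By \eqref{eq:closure}, this point $\xi$ lies in $U$, hence in $P_j$. So $R=|g(\xi)|\le r$, a contradiction.

Every point of $Y$ has a neighbourhood that is a finite union of connected affinoid domains containing it. Hence $U\cap Y$ is closed in $Y$. It is also open and non-empty, so $Y\subset U$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
By Theorem~\ref{thm:MP}, it suffices to show that each condition implies that $X$ is separated and $\sigma$-compact.

Under (3), the interiors of the Liu domains form an increasing open cover of $X$, and both properties follow.

Under (2), apply Lemma~\ref{lem:P}, Theorem~\ref{thm:P} and Lemma~\ref{lem:components}.

Under (1), let $K$ be a large spherically complete extension of $k$. By Proposition~\ref{prop:1to2} and Lemma~\ref{lem:sep}, $X_K$ satisfies (2), hence (P). Separatedness descends along extensions of the ground field \cite[Theorem 1.2]{CT}, so $X$ is separated. Each irreducible component of $X$ is the image of finitely many components of $X_K$, which are $\sigma$-compact by Theorem~\ref{thm:P}. We conclude by Lemma~\ref{lem:components}.
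\end{proof}

\section{Stein spaces without boundary}\label{sec:noboundary}

The main point left is condition (4) of Theorem~\ref{thm:B}. Once countability is known, we use a Koszul complex to identify the characters of $\Oc(X)$. This device is classical in complex analysis; see \cite{FN,Vajaitu} for cohomological Steinness criteria of this kind.

\begin{proposition}\label{prop:ground}
Let $k$ be non-trivially valued. Let $X$ be a reduced, irreducible, Hausdorff, cohomologically Stein $k$-analytic space without boundary. Then $X$ is separated, $\sigma$-compact, holomorphically separable and holomorphically convex.
\end{proposition}

\begin{proof}
The space $X$ is strict because it has no boundary. By Lemma~\ref{lem:sep}, it is geometrically separable, holomorphically separable and separated.

Let $(H_j)$ be given by Theorem~\ref{thm:hulls}, and let $S_j$ be the set of rigid points of $\hat H_j$. All functions are bounded on $S_j$. On the other hand, the values of a function can be prescribed on any closed discrete set of rigid points. Hence every sequence in $S_j$ has a cluster point in $X$, and so has a subsequence contained in a compact set.

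\medskip
\emph{An injective morphism.} By what precedes, a locally finite set of rigid points of $X\times X$ has only finitely many elements with both projections in $S_j$. Such a set is therefore countable. It follows that every closed analytic subset of $X\times X$ has countably many irreducible components.

For a finite family $F$ of global functions, let $Z_F\subset X\times X$ be defined by $F\otimes1=1\otimes F$. On each component of $Z_F$ not contained in the diagonal, choose a point off the diagonal. For each such point, the functions $f$ such that $f\otimes1-1\otimes f$ vanishes there form a proper closed subspace of the Fr\'echet space $\Oc(X)$. By Baire's theorem, some $f$ avoids all these subspaces.

Adding $f$ to $F$ lowers the maximal dimension of the components of $Z_F$ not contained in the diagonal. After finitely many steps, we obtain a morphism $F\colon X\to\A^N$ which is injective after every extension of scalars.

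\medskip
\emph{Countability.} The closure $T_j$ of the bounded set $F(S_j)$ is compact. Let $y\in T_j$. By (F2), $y$ is the limit of the image of a sequence in $S_j$. A cluster point $x$ of this sequence satisfies $F(x)=y$.

Let $V$ be a compact neighbourhood of $x$. Then $y$ is not in the closure of $F(S_j\smallsetminus V)$, for otherwise the same argument would give a second preimage of $y$. So $y$ has a neighbourhood whose preimage in $S_j$ lies in $V$. By compactness of $T_j$, the set $S_j$ is relatively compact.

Every point of $X$ has a neighbourhood contained in some $\hat H_j$, and rigid points are dense. Hence $X=\bigcup_j\overline{S_j}$ is $\sigma$-compact. By (F4), $\Oc_X$ is universally acyclic.

\medskip
\emph{Convexity.} Let $C\subset X$ be compact. Let $\mathcal M$ be the compact space of multiplicative seminorms on $\Oc(X)$ bounded by $\|\cdot\|_C$. It suffices to show that each $\chi\in\mathcal M$ has a neighbourhood whose preimage in $\hat C$ is relatively compact in $X$.

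Let $L$ be the completed residue field of $\chi$. By (F4), $\chi$ defines a homomorphism of $L$-algebras $\Oc(X_L)\to L$. Let $a\in L^N$ be the image of $F$. The terms of the Koszul complex of $F-a$ on $X_L$ are acyclic. So are its cohomology sheaves, because the fibre $F^{-1}(a)$ has at most one point. Taking global sections gives
\[ \Oc(X_L)/(F-a)=\Oc(F^{-1}(a)). \]
The homomorphism factors through this ring, so it is evaluation at a point of the fibre. Thus $\chi$ comes from a point $x\in\hat C$.

Let $V$ be a compact neighbourhood of $x$. Since $X$ is holomorphically separable and $\partial V$ is compact, there is a domain $X'=\{|f_i|\le r_i,\ |g_j|\ge s_j\}$ disjoint from $\partial V$ whose defining inequalities are strict at $x$. The characteristic function $e$ of $X'\cap V$ is analytic on $X'$.

Write $e=\sum a_\nu h^\nu$ as in Lemma~\ref{lem:laurent}. Since $\|a_\nu\|_{\hat C}=\|a_\nu\|_C$, the series converges uniformly on $\hat C\cap X'$. Choose a partial sum $u$ with $|u-e|<1$ on that set. The conditions
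\[ |f_i|<r_i,\qquad|g_j|>s_j,\qquad|u-1|<1 \]
define a neighbourhood of $\chi$ in $\mathcal M$. Its preimage in $\hat C$ lies in $V$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Each of (1), (2), (3) implies that $X$ is separated and $\sigma$-compact. For (1) and (3) this is Theorem~\ref{thm:A}. For (2) it follows from Lemma~\ref{lem:sep} and Corollary~\ref{cor:convex}. The three conditions are therefore equivalent by Theorem~\ref{thm:MP}, and they imply (4).

Assume (4), with $k$ non-trivially valued. The space $X$ is separated by Lemma~\ref{lem:sep}. Each irreducible component $Y$, with its reduced structure, is cohomologically Stein. By Proposition~\ref{prop:ground} and Theorem~\ref{thm:MP}, so is $Y_L$ for every $L$. Hence the irreducible components of $X_L$ are cohomologically Stein. A separated space with this property is cohomologically Stein \cite[Proposition 2.14]{MP}, which proves (1).
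\end{proof}

\appendix
\section{Three examples}\label{sec:examples}

Let $x,y$ be the coordinates on $\A^2$. In the first two examples the residue field of $k$ is uncountable, and $S\subset k^\circ$ is a set of representatives for it.

\begin{example}\label{ex:plane}
Let $X$ be the complement in $\A^2$ of the Shilov point of $\D^2(1)$. It is smooth and holomorphically separable. It is connected, because the line $\{y=0\}$ and the fibres of $x$ other than that over $\eta_1$ form a dense connected subset.

For $a\in S$, consider the point $\eta_1$ of the line $\{x=a\}$. These points accumulate only at the removed point. They form an uncountable closed discrete subset of $X$, so $X$ is not countable at infinity.
\end{example}

\begin{example}\label{ex:boundary}
For a finite subset $I\subset S$, put $P_I=\prod_{a\in I}(x-a)$. Consider the directed union of open sets
\[ X=\bigcup_I\{|P_I(x)\,y|<1\}\subset\D^1(1)\times\A^1 . \]
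The fibres of $x$ on $X$ are discs or lines containing the origin, so $X$ is connected, hence irreducible. It is holomorphically separable.

A compact subset $C$ lies in one member of the union. Its hull is then closed in the compact subset $\{|y|\le\|y\|_C,\ |P_Iy|\le\|P_Iy\|_C\}$ of $X$. So $X$ is holomorphically convex.

The points $(a,1)$, $a\in S$, belong to $X$. They accumulate only at the point $\eta_1$ of the line $\{y=1\}$, which does not. So $X$ is not countable at infinity.
\end{example}

\begin{example}\label{ex:trivial}
Let $k$ be trivially valued and let $0<a<b<c<1$. Consider the open subset $X=U_1\cup U_2$ of $\A^2$, where
\[ U_1=\{a<|x|<b,\ |y|<1\},\qquad U_2=\{a<|x|<c,\ |y|<|x|\}. \]
Each of $U_1$, $U_2$, $U_1\cap U_2$ is the product of an open annulus and an open disc, and so is cohomologically Stein.

Put $z=y/x$. For $0<u\le v<1$, the algebra of the affinoid domain $\{u\le|x|\le v,\ |z|^N\le|x|\}$ consists of the series $\sum_{i\in\mathbb Z,\,j\ge0}a_{ij}x^iz^j$ such that $i+j/N\to+\infty$ on the support. As a ring, it does not depend on $u$ and $v$. Exhausting by such domains, we see that $\mathcal F(U_2)\to\mathcal F(U_1\cap U_2)$ is bijective for every coherent sheaf $\mathcal F$. By the Mayer--Vietoris sequence, $X$ is cohomologically Stein.

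The monomial points of $X$ with $y\neq0$ form a closed subset, which $(\log|x|,\log|y|)$ identifies with a non-convex open set $\Lambda\subset\R^2$. Choose a segment with endpoints in $\Lambda$ that is not contained in $\Lambda$. Every function on $X$ is given by a single Laurent series. By logarithmic convexity, the hull of the two endpoints contains the whole intersection of the segment with $\Lambda$. This set is closed in $X$ and not compact, so $X$ is not holomorphically convex.
\end{example}

\end{document}
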